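# A sharp trade-off between strangeness enhancement and average transverse momentum in string-overlap models of p+p collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

PYTHIA8 tunes with color ropes can reproduce multi-strange baryon yields in p+p collisions, but they underestimate the average transverse momentum, $\langle p_T\rangle$. So far this conflict has been established one tune at a time. Here a trade-off is derived for a whole class of expanding-string models, in which the flavor composition is set by the local string overlap. The multiplicity dependence of an integrated yield ratio is shown to impose an upper bound on the transverse boost of the enhanced species. The bound contains two geometric exponents and no flavor parameter, and it is attained. It leads to inequalities between the momenta of different species from which the strength of the expansion cancels. For Gaussian or longer-tailed profiles, short-range overlap and a small initial source, the enhancement measured by ALICE forces the mean squared boost of $\Omega$ baryons to lie about 28% or more below that of protons. The loss vanishes if the enhancement is uniform across the event. All results are analytic.

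**Keywords:** p+p collisions; strangeness enhancement; rope hadronization; color reconnection; average transverse momentum

## 1. Introduction

Enhanced strangeness production is one of the oldest proposed signals of the quark-gluon plasma [1]. It is also seen in high-multiplicity p+p collisions, together with a mass-dependent hardening of the spectra [2, 3]. String models assign the two effects to different mechanisms. Color reconnection (CR) gives the strings a transverse velocity and so imitates radial flow [4]. Overlapping strings form ropes, whose larger tension favors strange quarks [5, 6].

Hushnud and Dey [7] compared several PYTHIA8 configurations with the data at $\sqrt s=13$ TeV. CR based on multiparton interactions, with reconnection range RR = 3.6, described $\langle p_T\rangle$ but missed the baryon yields. Ropes with QCD-based CR described the multi-strange yields, but lowered $\langle p_T\rangle$ for $\Xi$ and $\Omega$ while leaving $\Lambda$ almost unchanged. They attributed the decrease to the energy spent on particle creation, and concluded that PYTHIA8 cannot describe both observables together.

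Later work has improved the description of the yields. The closepacking tunes of Altmann et al. [8] describe many particle ratios, although the $p_T$ spectra remain difficult. Bierlich [9] describes light-flavor ratios in p+p and p+Pb collisions with common settings. ALICE has extended the comparison with ropes to higher multiplicities [10]. In nuclear collisions at lower energies, ropes again improve the yields but give too little transverse expansion [11].

The idea that fast string pieces leave the dense region is already built into Refs. [8, 9]. Core-corona models also relate yields to $\langle p_T\rangle$, by interpolating between two components fixed from data [12]. I know of no earlier bound that states how much transverse momentum a given enhancement must cost, whatever the flavor mechanism.

The present work derives such a bound and shows that it is optimal. A comparison of a few tunes is thereby replaced by a necessary condition on every model in a specified class. Section 2 defines this class, and Section 3 gives two lemmas. Integrated yields, $\langle p_T\rangle$ and particle ratios are treated in Section 4. Section 5 summarizes the results and their limits.

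## 2. The string-overlap model

Consider primary hadrons on the rapidity plateau of Lund strings [13]. In a suitable local frame a hadron has no momentum along its string. Its momentum in that frame is $\sqrt h\,\mathbf k$, where $\mathbf k$ is a Gaussian vector perpendicular to the string, with variance $\sigma^2$ per component. The Monash tune has $\sigma=0.335$ GeV [14].

The factor $h\ge1$ is the enhancement of the string tension. If overlap is allowed to change flavors but not the Gaussian width, an option in Ref. [8], one sets $h=1$ in all momentum formulas.

The ensemble is taken to be boost invariant along the beam. Let $\mathbf u$ be the transverse four-velocity of the local frame, with $u=|\mathbf u|$ and $\gamma=\sqrt{1+u^2}$. With axis 1 along $\mathbf u$ and axis 2 along the other transverse direction,

$$
\mathbf p_T=\left(\gamma\sqrt h\,k_1+u\sqrt{m^2+hk^2},\ \sqrt h\,k_2\right). \tag{1}
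$$

The orientation of the string relative to these axes may be random. The resulting law of $\mathbf k$ is taken to be independent of position, velocity, tension and species.

Event classes are labeled by $n=\langle dN_{ch}/d\eta\rangle$, and $n_0$ is the lowest class used. Let $i$ be a strange species and $j$ a reference species, for example $\Omega$ and $p$. Reference hadrons are emitted at transverse position $\mathbf x$ with probability density $f_n(r)=e^{-V(r)}$, where $r=|\mathbf x|$. The mean string overlap there is $\lambda_n(r)$. Averages over the two species are written $\langle\cdot\rangle_i$ and $\langle\cdot\rangle_j$, and all moments used are assumed finite.

Four assumptions define the class of models.

**(A1) Local chemistry.** The local ratio of $i$ to $j$ is a bounded, non-negative, non-decreasing function $W(\lambda)$, the same in every class. The mean value of $h$ for the emitted $i$ hadrons is also non-decreasing in $\lambda$.

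**(A2) Expansion.** The velocity is $\mathbf u=c_n\mathbf x+\boldsymbol\xi$. The random part $\boldsymbol\xi$ is isotropic and independent of position, tension and species.

**(A3) Profile.** For some $\beta>0$, $V$ is a continuous, strictly increasing, concave function of $r^\beta$. For some $\theta>0$, the ratio $\lambda_n/f_n^{\,\theta}$ is non-increasing in $r$.

**(A4) At most linear growth.** For $n_0\le n'\le n$, the variable $\lambda_{n'}/n'$ is stochastically at least as large as $\lambda_n/n$. Each is evaluated at a random reference emission point of its own class.

The function $W$ is otherwise arbitrary. It absorbs the fluctuating number of neighbors, the random walk in color space, the flavor parameters and any saturation. The strength $c_n$ of the expansion is also arbitrary, and may come from CR or from string shoving.

With $\beta=2$, the first part of (A3) covers Gaussian, exponential and Tsallis profiles. The second part says that the overlap falls at least as fast as $f_n^{\,\theta}$. An overlap proportional to the local density has $\theta=1$.

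Free streaming gives an example. Let $\mathbf x=\mathbf b+\tau\mathbf u$, with independent isotropic Gaussians $\mathbf b$ and $\mathbf u$, and let $X^2$ be the variance of each component of $\mathbf x$. Gaussian regression gives (A2), with $\boldsymbol\xi=0$ for a point source. Suppose that the number of strings is proportional to $n$, and that two strings at distance $d$ overlap as $e^{-d^2/4R^2}$. Then

$$
\lambda_n(r)\propto\frac{n}{X^2+2R^2}\,e^{-\theta r^2/2X^2},\qquad \theta=\frac{X^2}{X^2+2R^2}. \tag{2}
$$

Thus (A3) holds with $\beta=2$. The variable $r^2/2X^2$ has the same law in every class, so (A4) holds whenever $X$ does not decrease with $n$. For $X=1.5$ fm, the radii $R=0.5$ and $1$ fm give $\theta=0.82$ and $0.53$.

## 3. Analysis details

Let $\bar p_m(u,h)$ be the average of $|\mathbf p_T|$ in Eq. (1) over $\mathbf k$.

**Lemma 1.** *The function $\bar p_m$ is non-decreasing in $h$, and convex and non-decreasing in $u$. It obeys $\bar p_{sm}(u,s^2h)=s\,\bar p_m(u,h)$ for $s>0$. The second moment at fixed $u$ and $h$ is*

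$$
\overline{p_T^2}=a_0h+(m^2+a_1h)u^2,\qquad a_0=\overline{k_1^2+k_2^2},\quad a_1=\overline{k_1^2+k^2}. \tag{3}
$$

*Proof.* Define

$$
\Phi(z_1,z_2,z_3)=\tfrac12\left(|(z_1+z_2,z_3)|+|(z_1-z_2,z_3)|\right).
$$

This function is jointly convex and even in each argument. It is therefore non-decreasing in each non-negative argument. Since $\mathbf k$ and $-\mathbf k$ are equally likely, $\bar p_m$ is the average of

$$
\Phi\left(u\sqrt{m^2+hk^2},\ \gamma\sqrt h\,|k_1|,\ \sqrt h\,|k_2|\right).
$$

All three arguments are non-decreasing in $h$ and $u$, and convex in $u$. This proves the first statement. The scaling follows from Eq. (1). On squaring Eq. (1), the cross term is odd in $\mathbf k$ and averages to zero, which gives Eq. (3). ∎

For strings along the beam, $a_0=2\sigma^2$ and $a_1=3\sigma^2$.

By Lemma 1, a higher tension never lowers the mean $p_T$ of a given species from a given string element. On the plateau, a decrease must therefore come from a change in which elements emit that species.

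The next lemma controls this selection. Its equality case is the familiar behavior of gamma distributions under size biasing [15]. Comparisons of $-\ln f$ with a gamma variable are known for log-concave densities [16], and the sign-change technique is standard [17].

**Lemma 2.** *Let $V$ satisfy (A3), let $q>0$, and put $\nu=q/\beta$. Draw $r$ from the planar density $f$, and $r_*$ from the planar density $r^qf/\langle r^q\rangle_j$. Let $G$ be independent of $r$, with density $g^{\nu-1}e^{-g}/\Gamma(\nu)$ on $g>0$. Then, for every $y$,*

$$
\Pr[V(r_*)>y]\ \ge\ \Pr[V(r)+G>y]. \tag{4}
$$

*Equality holds if $V$ is linear in $r^\beta$.*

*Proof.* Since $f$ is normalizable, $V$ is unbounded. Only $y\ge y_0=V(0)$ needs attention. Define $r_y$ by $V(r_y)=y$, and put

$$
F_1(y)=\int_{r<r_y}\frac{r^q\,d^2x}{\langle r^q\rangle_j},\qquad
F_2(y)=\int_{r<r_y}\frac{[y-V(r)]^\nu\,d^2x}{\Gamma(\nu+1)}.
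$$

The law of $V(r_*)$ is $e^{-y}dF_1(y)$. By convolution, the law of $V(r)+G$ is $e^{-y}dF_2(y)$.

Let $\Delta=F_1-F_2$. Write $e^{-z}=\int_z^\infty e^{-z'}dz'$ and exchange the order of integration. The left side of Eq. (4) minus the right side then becomes

$$
I(y)=\int_y^\infty e^{-z}\,[\Delta(z)-\Delta(y)]\,dz. \tag{5}
$$

At $y_0$ both probabilities equal one and $\Delta$ vanishes. Hence

$$
\int_{y_0}^\infty e^{-z}\Delta(z)\,dz=0. \tag{6}
$$

Now write $V(r)=v(r^\beta)$ and $T=r_y^\beta$. The substitution $r=sr_y$ gives

$$
\frac{F_2}{F_1}=\frac{(q+2)\langle r^q\rangle_j}{\Gamma(\nu+1)}\int_0^1\left[\frac{v(T)-v(s^\beta T)}{T}\right]^\nu s\,ds .
$$

The bracket is $1-s^\beta$ times the slope of the chord of $v$ over $[s^\beta T,T]$. By concavity, this slope is non-increasing in $T$. So in $\Delta=F_1(1-F_2/F_1)$ the second factor is non-decreasing, while the first is positive and increasing.

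It follows that there is a point $y_1$ such that $\Delta\le0$ up to $y_1$, and $\Delta$ is non-negative and non-decreasing beyond it. For $y>y_1$, the integrand of Eq. (5) is non-negative. For $y\le y_1$, Eq. (6) gives

$$
I(y)=-\int_{y_0}^y e^{-z}\Delta(z)\,dz-e^{-y}\Delta(y)\ \ge 0 .
$$

If $v$ is linear, $F_2/F_1$ is constant, and Eq. (6) forces $\Delta=0$. ∎

Chebyshev's covariance inequality will also be used. It states that a non-decreasing and a non-increasing function of the same random variable have non-positive covariance.

## 4. Results and Discussion

### 4.1 Integrated yields

The integrated yield ratio in class $n$ is

$$
Y(n)=\frac{dN_i/dy}{dN_j/dy}=\langle W(\lambda_n)\rangle_j .
$$

Species $i$ is taken to be enhanced, so that $Y$ is positive and non-decreasing. Set $Y(n')=Y(n_0)$ for $n'<n_0$, and define

$$
B_\nu(n)=\frac{1}{\Gamma(\nu)}\int_0^\infty g^{\nu-1}e^{-g}\,\frac{Y(ne^{-\theta g})}{Y(n)}\,dg. \tag{7}
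$$

For given $\theta$, this number is fixed by the yields between $n_0$ and $n$. It is at most one, and is strictly smaller if $Y$ rises in that range. A pure power law $Y\propto n^\alpha$, with $n_0\to0$, gives $B_\nu=(1+\alpha\theta)^{-\nu}$.

The main result is that the yields limit how far from the center the enhanced hadrons are produced.

**Theorem 1.** *Under (A1), (A3) and (A4), for every $q>0$,*

$$
\boxed{\ \langle r^q\rangle_i\ \le\ B_{q/\beta}(n)\,\langle r^q\rangle_j\ } \tag{8}
$$

*Proof.* Take $r$, $r_*$ and $G$ as in Lemma 2. By (A1),

$$
Y(n)\,\frac{\langle r^q\rangle_i}{\langle r^q\rangle_j}=\big\langle W(\lambda_n(r_*))\big\rangle .
$$

Define $\tilde r\ge r$ by $V(\tilde r)=V(r)+G$. Lemma 2 says that $r_*$ is stochastically at least as large as $\tilde r$. By (A3), $\lambda_n$ is non-increasing and $\lambda_n(\tilde r)\le e^{-\theta G}\lambda_n(r)$. Since $W$ is non-decreasing,

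$$
\big\langle W(\lambda_n(r_*))\big\rangle\le\big\langle W(\lambda_n(\tilde r))\big\rangle\le\big\langle W(e^{-\theta G}\lambda_n(r))\big\rangle .
$$

Fix $G$ and put $n'=\max(n_0,ne^{-\theta G})$. Then $e^{-\theta G}\lambda_n\le(n'/n)\lambda_n$. By (A4), the average over $r$ in the last expression is at most $Y(n')$. Averaging over $G$ gives Eq. (8). ∎

**Optimality.** For any $\beta$ and $\theta$, take

$$
f_n\propto e^{-(r/r_0)^\beta},\qquad \lambda_n=n\,e^{-\theta(r/r_0)^\beta}, \tag{9}
$$

with the unit of overlap absorbed into $W$, and with $W$ constant for $\lambda<n_0$. Every step of the proof is then an equality. For these profiles Eq. (8) is an exact sum rule, valid even if $W$ is not monotonic.

For $\beta=2$, the bound can also be attained with a prescribed yield curve. Let $Y$ be continuous and piecewise smooth, with $Y+\theta nY'$ non-decreasing, and choose

$$
W(\lambda)=Y(\lambda)+\theta\lambda Y'(\lambda). \tag{10}
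$$

The variable $t=(r/r_0)^2$ has density $e^{-t}$. With $Z(t)=Y(ne^{-\theta t})$,

$$
\langle W\rangle_j=\int_0^\infty e^{-t}\,[Z(t)-Z'(t)]\,dt=Z(0)=Y(n).
$$

This model reproduces the prescribed ratio in every class and saturates Eq. (8). No smaller factor than $B_{q/2}$ can therefore be deduced from that curve.

### 4.2 Average transverse momentum

Suppose that $h\le H$. Let $P(r)$ be the average of $\bar p_{m_i}(|c_n\mathbf x+\boldsymbol\xi|,H)$ over $\boldsymbol\xi$. Then $\langle P\rangle_j$ is the mean $p_T$ that species $i$ would have at tension $H$ if it shared the velocities of the reference species. The quantity $P(0)$ is the corresponding value at the center.

**Theorem 2.** *Under (A1)–(A4),*

$$
\langle p_T\rangle_i-P(0)\ \le\ B_{1/\beta}\,\big[\langle P\rangle_j-P(0)\big]. \tag{11}
$$

*If $\boldsymbol\xi=0$ and $1\le h\le(m_i/m_j)^2$, then also*

$$
\langle p_T\rangle_i\ \le\ \frac{m_i}{m_j}\left[B_{1/\beta}\,\langle p_T\rangle_j+(1-B_{1/\beta})\,\sigma\sqrt{\pi/2}\right]. \tag{12}
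$$

*Proof.* By Lemma 1, $\langle p_T\rangle_i\le\langle P\rangle_i$, and $P$ is a convex, rotationally symmetric function of $\mathbf x$. Hence $\phi(r)=[P(r)-P(0)]/r$ is non-negative and non-decreasing.

The function $W(\lambda_n(r))$ is non-increasing in $r$. Chebyshev's inequality for the density $rf/\langle r\rangle_j$ gives

$$
\langle r\phi W\rangle_j\,\langle r\rangle_j\le\langle r\phi\rangle_j\,\langle rW\rangle_j .
$$

Dividing by $\langle r\rangle_j\langle W\rangle_j$ yields

$$
\langle P\rangle_i-P(0)\le\big[\langle P\rangle_j-P(0)\big]\,\frac{\langle r\rangle_i}{\langle r\rangle_j}.
$$

Theorem 1 with $q=1$ now proves Eq. (11).

For Eq. (12), choose $H=(m_i/m_j)^2$. The scaling in Lemma 1 gives $P(r)=(m_i/m_j)\,\bar p_{m_j}(u,1)$. Since $h\ge1$, we have $\langle P\rangle_j\le(m_i/m_j)\langle p_T\rangle_j$. Finally, $\bar p_{m_j}(0,1)\le\overline{|\mathbf k|}=\sigma\sqrt{\pi/2}$. Inserting both bounds in Eq. (11) completes the proof. ∎

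Equation (11) says that at least a fraction $1-B_{1/\beta}$ of the momentum gained from the expansion is lost. The factor is optimal, because it is approached by Eq. (9) when $\boldsymbol\xi=0$ and $\sigma/m_i\to0$.

Equation (12) includes the broadening caused by ropes, and contains neither $c_n$ nor $W$. For $\Omega/p$ it allows tensions up to about 3.2 times the normal value.

For the second moment, no upper limit on $h$ is needed. Let $w=c_n^2\langle r^2\rangle_j/\langle u^2\rangle_j$ be the share of the squared boost that is due to the expansion. A freely streaming point source has $w=1$. Define

$$
D=1-w\,(1-B_{2/\beta}),\qquad \bar h=\langle h\rangle_i,\qquad U_s=\frac{\langle p_T^2\rangle_s-a_0}{m_s^2+a_1}\quad(s=i,j).
$$

By Eq. (3), $U_s$ is the mean squared boost that one would infer from the spectrum of species $s$ at normal tension.

**Theorem 3.** *Under (A1)–(A4),*

$$
\langle p_T^2\rangle_i\ \le\ a_0\bar h+(m_i^2+a_1\bar h)\,D\,U_j. \tag{13}
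$$

*Without broadening this reduces to $U_i\le DU_j$, with equality for Eq. (9). Spectra with $U_i=U_j=U$ can be reproduced together with the yield curve only if*

$$
\bar h\ \ge\ h_*=1+\frac{(1-D)(m_i^2+a_1)\,U}{a_0+a_1DU}. \tag{14}
$$

*Proof.* By (A2), $\langle u^2\rangle_s=c_n^2\langle r^2\rangle_s+\langle\xi^2\rangle$. Theorem 1 with $q=2$ therefore gives $\langle u^2\rangle_i\le D\langle u^2\rangle_j$, with equality for Eq. (9).

At fixed $r$, the variables $h$ and $u^2$ are independent. The mean of $h$ is non-increasing in $r$, and that of $u^2$ is non-decreasing. Chebyshev's inequality gives $\langle hu^2\rangle_i\le\bar h\langle u^2\rangle_i$.

For the reference species, Eq. (3) and $h\ge1$ give $\langle u^2\rangle_j\le U_j$. Inserting these three inequalities in the average of Eq. (3) proves Eq. (13). Setting its left side equal to $a_0+(m_i^2+a_1)U$ and solving for $\bar h$ gives Eq. (14). ∎

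Theorem 3 is a tune-independent form of the conflict reported in Ref. [7]. In the present framework, a model without overlap effects has $U_i=U_j$. Suppose that the data have this property, as the success of RR = 3.6 suggests but does not establish. Then no model in the class with $\bar h<h_*$ describes both the yields and the spectra. A stronger expansion does not help, because it also hardens the reference species.

The conflict depends on locality. Let the overlap be the same for all elements of an event class, $\lambda_n=n$, and let it act on flavor only. The choice $W=Y$ then reproduces any increasing yield curve. It leaves every normalized spectrum unchanged, since $W$ cancels from all averages. Within the kinematics of Section 2, correct yield ratios can thus be added to any successful description of $\langle p_T\rangle$ based on a common boost. Tensions tied to the overall event activity have been used before, for example in Ref. [18].

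### 4.3 Particle ratios

ALICE parametrized the ratios to pions of hadrons with $S$ strange quarks as [2]

$$
Y(n)=1+A_S\ln(n/5.96),\qquad A_S=aS^b, \tag{15}
$$

up to normalization, with $a=0.083\pm0.006$ and $b=1.67\pm0.09$. The logarithm is read here as natural. The p+p classes at 7 TeV run from $n_0=2.26$ to $n=21.3$, and the yields at 13 TeV follow the same dependence on multiplicity [3].

The $p/\pi$ ratio shows no significant multiplicity dependence [2], so Eq. (15) is used for ratios to protons. Applying it to primary hadrons assumes that feed-down fractions do not depend on $n$. The numbers below are illustrations under these assumptions.

With $L=\ln(n/n_0)$, Eq. (7) becomes

$$
B_\nu=1-\frac{\theta A_S}{Y(n)}\,J_\nu(L/\theta),\qquad J_\nu(z)=\langle\min(G,z)\rangle .
$$

The two cases needed for $\beta=2$ are

$$
J_1(z)=1-e^{-z},\qquad J_{1/2}(z)=\tfrac12\operatorname{erf}\sqrt z-\sqrt{z/\pi}\,e^{-z}+z\operatorname{erfc}\sqrt z .
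$$

Table 1 lists the values for the highest class. The curve (15), continued as a constant below $n_0$, meets the condition for Eq. (10). These bounds are therefore attained.

One can also ask whether the tension that produces the yields is large enough to satisfy Eq. (14). Take the Gaussian model of Eqs. (9) and (10), with a single value of $h$ at each overlap and $h=1$ in the dilute limit. Use the simplest tunneling law, $W\propto\rho^{S/h}$ with $\rho=0.217$ [6, 14]. By Eq. (10), $W$ runs from $Y(n_0)$ at the edge to $Y(n)+\theta A_S$ at the center. The largest tension is then

$$
h_{\max}=\left[1-\frac{1}{S\ln(1/\rho)}\,\ln\frac{Y(n)+\theta A_S}{Y(n_0)}\right]^{-1}. \tag{16}
$$

**Table 1.** Bounds at $n=21.3$ for $\beta=2$ and the central values of $a$ and $b$. For a point source, $B_{1/2}$ and $B_1$ bound the ratios of $\langle u\rangle$ and $\langle u^2\rangle$ to those of protons. The required tension $h_*$ is evaluated for $w=1$, strings along the beam and the illustrative value $U=1$. It grows with $U$.

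| Species | $\theta$ | $B_{1/2}$ | $B_1$ | Required $h_*$ | Available $h_{\max}$ |
|---|---|---|---|---|---|
| $\Lambda$ | 1 | 0.965 | 0.933 | 1.20 | 1.20 |
| $\Xi$ | 1 | 0.907 | 0.823 | 1.73 | 1.33 |
| $\Omega$ | 1 | 0.853 | 0.720 | 2.88 | 1.48 |
| $\Lambda$ | 1/2 | 0.981 | 0.963 | 1.11 | 1.17 |
| $\Xi$ | 1/2 | 0.951 | 0.902 | 1.39 | 1.29 |
| $\Omega$ | 1/2 | 0.922 | 0.845 | 1.95 | 1.42 |

For $\Lambda$, the required and available tensions are comparable, so broadening can offset much of the loss. For $\Xi$ and $\Omega$, even the largest tension is too small, and the gap grows with strangeness. This is the ordering found for $\langle p_T\rangle$ in Ref. [7]. Here it arises without any shortage of energy and without a fit to the spectra.

For $\theta=1$, Eq. (12) takes the simple form

$$
\langle p_T\rangle_\Omega\le1.52\,\langle p_T\rangle_p+0.11\ \text{GeV}.
$$

For $\theta=1/2$, the coefficients are 1.64 and 0.06 GeV. A violation by primary hadrons would exclude at once every model that meets the corresponding hypotheses of Theorem 2.

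## 5. Summary and Conclusion

The relation between strangeness enhancement and transverse momentum has been studied for expanding strings whose flavor composition follows the local overlap. Enhanced hadrons come preferentially from the dense center, where the strings move slowly. The multiplicity dependence of the yields fixes the minimum size of this bias.

The main conclusions are:

- The yield curve bounds every positive moment of the emission radius through Eq. (8), for any non-decreasing flavor response. The bound is optimal, and is an exact sum rule for the profiles in Eq. (9).
- A simultaneous description of yields and spectra must satisfy Eqs. (11) and (13). Flavor parameters enter these conditions only through the yields and the broadening, and the expansion strength cancels in the comparison between species.
- To evade the loss, a model needs a flat profile (large $\beta$), nearly uniform overlap (small $\theta$), weak position-velocity correlation (small $w$), enough broadening to satisfy Eq. (14), or physics outside Section 2.

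These are theorems about the model of Section 2. I have not shown that the full PYTHIA8 program satisfies its assumptions, produced a new tune, or shown that the data exclude ropes. String end points, separate junction-baryon kinematics, resonance decays and rescattering are not included.

The quantities $f_n$, $\lambda_n$ and $w$ can be extracted from a generator with a space-time description of its strings. Doing so would test the assumptions and determine how much of the reported $\langle p_T\rangle$ deficit is forced by the yields.
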